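\documentclass[a4paper,oneside,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\epsilon\varepsilon
\renewcommand\phi\varphi
\renewcommand\geq\geqslant
\renewcommand\leq\leqslant

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rque}{Remark}[section]

\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Curvature and logarithmic Sobolev inequalities for Markov chains: the Bakry-\'Emery theorem in discrete spaces}
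\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a reversible Markov chain satisfying the exponential curvature-dimension condition CDE'$(\kappa,\infty)$ of Bauer \textit{et al.} \cite{BHLLMY}, or the condition CD$_\Upsilon(\kappa,\infty)$ of Weber and Zacher \cite{WZ}, satisfies Gross's logarithmic Sobolev inequality with constant $\kappa$. This is the unmodified inequality, equivalent to hypercontractivity. The constant is the same as on manifolds, is optimal, and does not depend on the degree or on the smallest transition probability. In finite dimension we obtain Bakry's entropy-energy inequality. Under the strong gradient bound, which implies CDE'$(\kappa,\infty)$, we also prove the Gaussian isoperimetric inequality of Bakry and Ledoux \cite{BL} with its optimal constant. As applications, we bound the size and the uniform mixing time of positively curved chains.
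\end{abstract}

\section{Introduction}

A weighted Riemannian manifold with Ricci curvature at least $\kappa>0$ is at least as well behaved as the Gaussian space of variance $1/\kappa$. By the theorem of Bakry and \'Emery \cite{BE} it satisfies the Gaussian logarithmic Sobolev inequality, and by the theorem of Bakry and Ledoux \cite{BL} it satisfies the Gaussian isoperimetric inequality. Hypercontractivity, transport inequalities and concentration of measure all follow; see \cite{BGL}.

The proofs use the chain rule, which fails on graphs. The discrete theory has therefore mostly aimed at weaker conclusions. Entropic curvature \cite{EM}, the Bochner method of \cite{CDP} and the condition CD$_\Upsilon$ of \cite{WZ} give the \emph{modified} logarithmic Sobolev inequality, which does not imply hypercontractivity. Coarse Ricci curvature \cite{Oll} does not give even that \cite{Mu23}. Fathi and Shu \cite{FS} bypass the logarithmic Sobolev inequality, and derive transport-information inequalities directly from CD$(\kappa,\infty)$, from CDE'$(\kappa,\infty)$ or from coarse Ricci curvature.

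For the unmodified inequality, the general results we know of involve a second parameter. Horn, Lin, Liu and Yau \cite{HLLY} prove an entropy-energy inequality under CDE'$(\kappa,n)$, which degenerates as $n\to\infty$. Salez and Youssef \cite{SY} obtain from CD$(\kappa,\infty)$ a logarithmic Sobolev constant of order $\kappa/\log d$, where $1/d$ is the smallest nonzero transition probability. The factor $\log d$ cannot be removed under their hypothesis, but it is superfluous on the hypercube, and it grows when one takes products.

We show here that the nonlinear curvature conditions, which for diffusions are all equivalent to CD$(\kappa,\infty)$, give the Bakry-\'Emery theorem with no loss.

\subsection*{Markov chains and curvature conditions}

We work in the setting of \cite{FS}. The space $\cX$ is finite or countable, with at least two points, and $K$ is an irreducible Markov kernel on $\cX$, reversible for a probability measure $\pi$. We write $L=K-\mathrm{Id}$, $P_t=e^{tL}$, $J(x)=1-K(x,x)$, $J=\sup_xJ(x)$, and
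$$\Gamma(f,g)(x)=\frac12\sum_yK(x,y)(f(y)-f(x))(g(y)-g(x)),\qquad \cE(f,g)=\int\Gamma(f,g)\,d\pi .$$
As usual $\Gamma(f)=\Gamma(f,f)$, $\cE(f)=\cE(f,f)$ and $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$. The condition CD$(\kappa,\infty)$ means that $\Gamma_2(f)\geq\kappa\Gamma(f)$ for all bounded $f$. We denote by $\cA$ the set of functions with $0<\inf f\leq\sup f<\infty$. Throughout, $\kappa>0$ and $n\in(0,\infty]$.

\begin{defn}[\cite{BHLLMY}]
Let $\tilde\Gamma_2(g):=\Gamma_2(g)-\Gamma(g,\Gamma(g)/g)$. The chain satisfies CDE'$(\kappa,n)$ if, for all $g\in\cA$,
$$\tilde\Gamma_2(g)\geq\kappa\Gamma(g)+\frac1n\,g^2(L\log g)^2 .$$
\end{defn}

\begin{defn}[\cite{WZ}, see also \cite{Mu18}]
Let $\Upsilon(r):=e^r-1-r$ and
\begin{align*}
\Psi(u)(x)&:=\sum_yK(x,y)\Upsilon(u(y)-u(x)),\\
B(u,v)(x)&:=\sum_yK(x,y)\Upsilon'(u(y)-u(x))\,(v(y)-v(x)).
\end{align*}
The chain satisfies CD$_\Upsilon(\kappa,n)$ if, for all bounded $u$,
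$$\Psi_2(u):=\frac12\big(L\Psi(u)-B(u,Lu)\big)\geq\kappa\Psi(u)+\frac1n(Lu)^2 .$$
\end{defn}

\begin{defn}
The chain satisfies the strong gradient bound SG$(\kappa)$ if, for all bounded $f$ and all $t\geq0$,
$$\sqrt{\Gamma(P_tf)}\leq e^{-\kappa t}P_t\sqrt{\Gamma(f)} .$$
\end{defn}

We shall see that SG$(\kappa)$ implies CDE'$(\kappa,\infty)$. The converse was left open in \cite[Section 4.1]{FS}. It is false, by Proposition \ref{prop_path} below.

\subsection*{Functional inequalities}

For a probability density $\rho$ with respect to $\pi$, the entropy, the Fisher information and the modified Fisher information are
$$\Ent_\pi(\rho)=\int\rho\log\rho\,d\pi,\qquad \I_\pi(\rho)=4\,\cE(\sqrt\rho),\qquad \tilde\I_\pi(\rho)=\cE(\rho,\log\rho).$$

\begin{defn}
The chain satisfies LSI$(C)$ if $\Ent_\pi(\rho)\leq\frac1{2C}\I_\pi(\rho)$ for every probability density $\rho$. It satisfies mLSI$(C)$ if the same holds with $\tilde\I_\pi$ in place of $\I_\pi$.
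\end{defn}

Since $\I_\pi\leq\tilde\I_\pi$, the first inequality implies the second. The gap between them is large: $\I_\pi$ is bounded by $4J$, whereas $\tilde\I_\pi$ is infinite as soon as $\rho$ vanishes somewhere. Our main result is the following.

\begin{thm}\label{thm_main}
Assume that CDE'$(\kappa,\infty)$, CD$_\Upsilon(\kappa,\infty)$ or SG$(\kappa)$ holds. Then LSI$(\kappa)$ holds: for every probability density $\rho$,
$$\Ent_\pi(\rho)\leq\frac1{2\kappa}\I_\pi(\rho).$$
If CDE'$(\kappa,n)$ or CD$_\Upsilon(\kappa,n)$ holds with $n<\infty$, then
$$\Ent_\pi(\rho)\leq\frac n2\log\left(1+\frac{\I_\pi(\rho)}{\kappa n}\right).$$
\end{thm}

These are exactly the inequalities known for diffusions \cite{BE,Ba}, and the constant in the first is optimal for the hypercube of any dimension. Under CD$_\Upsilon$, results of this form with $\tilde\I_\pi$ in place of $\I_\pi$ are due to Weber and Zacher \cite{WZ} and Weber \cite{We}. Under CDE'$(\kappa,\infty)$, even mLSI$(\kappa)$ is new to our knowledge.

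\begin{cor}\label{cor_main}
Under any of the assumptions of Theorem \ref{thm_main}:
\begin{description}
\item $(i)$ $\pi(x)\geq e^{-2J(x)/\kappa}$ for all $x$. In particular $\cX$ is finite, and $|\cX|\leq e^{2J/\kappa}$.
\item $(ii)$ $\|P_tf\|_q\leq\|f\|_p$ whenever $1<p\leq q<\infty$ and $q-1\leq e^{2\kappa t}(p-1)$.
\item $(iii)$ For all $x,y\in\cX$ and $t\geq 0$,
$$\left|\frac{P_t(x,y)}{\pi(y)}-1\right|\leq\exp\left(\frac{4J}\kappa e^{-\kappa t}\right)-1 .$$
\item $(iv)$ For every set $A$ with $0<\pi(A)\leq1/2$,
$$\sum_{x\in A}\pi(x)\sqrt{K(x,A^c)}\geq\frac3{10}\,\pi(A)\sqrt{\kappa\log\frac1{\pi(A)}} .$$
\end{description}
\end{cor}

On the hypercube, $(iv)$ is Talagrand's isoperimetric inequality \cite{Ta}. Under the strong gradient bound we can prove Gaussian isoperimetry in its sharp form. Let $U:=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the standard Gaussian distribution function, with $U(0)=U(1)=0$.

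\begin{thm}\label{thm_bobkov}
Assume that SG$(\kappa)$ holds. Then for every $f:\cX\to[0,1]$,
$$U\left(\int f\,d\pi\right)\leq\int\sqrt{U(f)^2+\frac1\kappa\Gamma(f)}\;d\pi .$$
In particular, $\int\sqrt{\Gamma(\one_A)}\,d\pi\geq\sqrt\kappa\,U(\pi(A))$ for every $A\subset\cX$.
\end{thm}

For diffusions this is the theorem of \cite{BL}, and for the hypercube it is Bobkov's inequality \cite{Bo}. The closest discrete work is that of Chen, Chen and Zhang \cite{CCZ}. They combine strong gradient bounds with a lower bound on the marginals to prove a local Bobkov inequality for weakly dependent spins, and, taking hypercontractivity as a further input, several isoperimetric inequalities. Theorems \ref{thm_main} and \ref{thm_bobkov} need nothing beyond the curvature.

Gradient bounds sometimes come with a prefactor, and then have no infinitesimal form. Our last theorem covers this case.

\begin{thm}\label{thm_onetime}
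Let $\cX$ be finite. Assume that for a single $t>0$ we have $\sqrt{\Gamma(P_tf)}\leq\frac12P_t\sqrt{\Gamma(f)}$ for all $f$. Then $\|P_t\|_{2\to4}=1$ and LSI$(\frac1{2t})$ holds.
\end{thm}

The classical proof of the Bakry-\'Emery theorem applies the curvature condition to the density $\rho$. To prove Theorem \ref{thm_main}, we apply it to $f=\sqrt\rho$ and integrate against $f\,d\pi$. For CDE', this amounts to testing with $g=\rho^{1/4}$. For diffusions this changes nothing. On a graph, the resulting integral turns out to be exactly the dissipation of $\I_\pi$ along a flow that preserves mass and decreases entropy. For CD$_\Upsilon$ it is the heat flow, and for CDE' it is nonlinear. Other nonlinear flows have been used for Sobolev inequalities on manifolds \cite{De} and for Li-Yau estimates on graphs \cite{Mu19}.

Section \ref{sect_prelim} puts the curvature conditions in a common form. Theorem \ref{thm_main} is proved in Section \ref{sect_lsi}, and Theorems \ref{thm_bobkov} and \ref{thm_onetime} in Section \ref{sect_sg}. Section \ref{sect_app} contains the proof of Corollary \ref{cor_main} and examples.

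\section{Preliminaries}\label{sect_prelim}

For $f\in\cA$ we write $r_{xy}:=\log(f(y)/f(x))$. Given $\sigma\in(0,1]$, let
$$\phi(r):=\int_0^re^v\,\frac{1-e^{-\sigma v}}\sigma\,dv,\qquad G(f)(x):=f(x)\sum_yK(x,y)\phi(r_{xy}),$$
and
$$G_2(f):=\frac12\left(LG(f)-\frac d{d\epsilon}\Big|_{\epsilon=0}G(f+\epsilon Lf)\right).$$
We say that CD$_\sigma(\kappa,n)$ holds if
\begin{equation}\label{eq_cd}
G_2(f)\geq\kappa G(f)+\frac1n\,f\,(L\log f)^2\qquad\text{for all }f\in\cA .
\end{equation}
Up to normalization, these are M\"unch's conditions \cite{Mu18,Mu17} for power functions and for the logarithm. We shall prove Theorem \ref{thm_main} for all of them. Parts $(i)$ to $(iii)$ of the next lemma are essentially in \cite{Mu17,WZ}; we include the computations to fix the constants.

\begin{lem}\label{lem_cond}
The following relations hold.
\begin{description}
\item $(i)$ CDE'$(\kappa,n)$ is equivalent to CD$_{1/2}(\kappa,n)$.
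\item $(ii)$ CD$_\Upsilon(\kappa,n)$ is equivalent to CD$_1(\kappa,n)$.
\item $(iii)$ CD$_\sigma(\kappa,n)$ implies CD$(\kappa,\infty)$.
\item $(iv)$ SG$(\kappa)$ implies CDE'$(\kappa,\infty)$, as well as
\begin{equation}\label{eq_sg}
\Gamma(f,Lf)\leq\sqrt{\Gamma(f)}\,L\sqrt{\Gamma(f)}-\kappa\Gamma(f)\qquad\text{for all bounded }f.
\end{equation}
\end{description}
\end{lem}

\begin{proof}
$(i)$: For $\sigma=1/2$ we have $\phi(r)=2(e^{r/2}-1)^2$, so $G(f)=4\Gamma(g)$ with $g=\sqrt f$. Since $Lf/(2g)=Lg+\Gamma(g)/g$, we get $G_2(f)=4\tilde\Gamma_2(g)$. Finally $f(L\log f)^2=4g^2(L\log g)^2$.

$(ii)$: For $\sigma=1$ we have $\phi=\Upsilon$, so $G(f)=f\Psi$ with $u=\log f$ and $\Psi=\Psi(u)$. We have $Lf/f=Lu+\Psi$ and $fB(u,\Psi)=2\Gamma(f,\Psi)$. Hence
$$\frac d{d\epsilon}\Big|_{\epsilon=0}G(f+\epsilon Lf)=\Psi Lf+fB(u,Lu)+2\Gamma(f,\Psi).$$
Subtracting this from $L(f\Psi)=\Psi Lf+fL\Psi+2\Gamma(f,\Psi)$ gives $G_2(f)=f\Psi_2(u)$.

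$(iii)$: For bounded $h$ and $\delta\to0$, we have $G(1+\delta h)=\delta^2\Gamma(h)+O(\delta^3)$ and $G_2(1+\delta h)=\delta^2\Gamma_2(h)+O(\delta^3)$.

$(iv)$: Let $w=\sqrt{\Gamma(f)}$. The inequality $\Gamma(P_tf)\leq e^{-2\kappa t}(P_tw)^2$ is an equality at $t=0$, and its derivative there is \eqref{eq_sg}. Since $\frac12L(w^2)=wLw+\Gamma(w)$, this reads $\Gamma_2(f)-\Gamma(w)\geq\kappa\Gamma(f)$. For $f\in\cA$, Picone's identity
$$(f(y)-f(x))\left(\frac{w(y)^2}{f(y)}-\frac{w(x)^2}{f(x)}\right)=(w(y)-w(x))^2-f(x)f(y)\left(\frac{w(y)}{f(y)}-\frac{w(x)}{f(x)}\right)^2$$
shows that $\Gamma(f,w^2/f)\leq\Gamma(w)$. Thus $\tilde\Gamma_2(f)\geq\kappa\Gamma(f)$.
\end{proof}

\section{Logarithmic Sobolev inequalities for Markov chains satisfying CDE' or CD$_\Upsilon$}\label{sect_lsi}

In this section $\sigma\in(0,1]$ is fixed. All functions are bounded until the last step, so all sums converge absolutely.

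\subsection{An integrated Bochner identity and the associated flow}

For $f\in\cA$, define
$$Z(f)(x):=\frac1\sigma\sum_yK(x,y)f(y)\sinh(\sigma r_{xy}).$$

\begin{lem}\label{lem_bochner}
For every $f\in\cA$, we have $\displaystyle\int f\,G_2(f)\,d\pi=\int Lf\cdot Z(f)\,d\pi$.
\end{lem}

\begin{proof}
Let $V=Lf/f$. Then
$$\frac d{d\epsilon}\Big|_{\epsilon=0}G(f+\epsilon Lf)(x)=V(x)G(f)(x)+f(x)\sum_yK(x,y)\phi'(r_{xy})(V(y)-V(x)).$$
By reversibility, $\int fLG(f)\,d\pi=\int fVG(f)\,d\pi$. These two terms cancel in $\int fG_2(f)\,d\pi$, which leaves
\begin{align*}
2\int fG_2(f)\,d\pi&=\sum_{x,y}\pi(x)K(x,y)f(x)^2\phi'(r_{xy})(V(x)-V(y))\\
&=\sum_{x,y}\pi(x)K(x,y)V(x)\left[f(x)^2\phi'(r_{xy})-f(y)^2\phi'(r_{yx})\right].
\end{align*}
By definition of $\phi$, we have $f(x)^2\phi'(r_{xy})=f(x)f(y)(1-e^{-\sigma r_{xy}})/\sigma$. As $r_{yx}=-r_{xy}$, the bracket equals $\frac2\sigma f(x)f(y)\sinh(\sigma r_{xy})$. The sum is therefore $2\int VfZ(f)\,d\pi$.
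\end{proof}

We are thus led to the equation
\begin{equation}\label{eq_flow}
\partial_tf_t=Z(f_t).
\end{equation}
For $\sigma=1$, it is the heat equation for $f_t^2$. For $\sigma=1/2$, it reads
$$\partial_tf_t(x)=\sum_yK(x,y)\sqrt{\frac{f_t(y)}{f_t(x)}}\,\big(f_t(y)-f_t(x)\big).$$

\begin{lem}\label{lem_flow}
Let $0<m\leq f_0\leq M<\infty$. Then \eqref{eq_flow} has a solution in $C^1([0,\infty),\ell^\infty(\cX))$ starting from $f_0$. It satisfies $m\leq f_t\leq M$ and $\int f_t^2d\pi=\int f_0^2d\pi$.
\end{lem}

\begin{proof}
The map $Z$ is locally Lipschitz on the open subset $\cA$ of $\ell^\infty(\cX)$, so there is a maximal solution in $\cA$. We can write
$$Z(f)(x)=\sum_yK(x,y)c(r_{xy})(f(y)-f(x)),\qquad c(r):=\frac{\sinh(\sigma r)}{\sigma(1-e^{-r})},$$
where $c$ is positive and continuous, with $c(0)=1$. On a compact interval of existence, the coefficients $c(r_{xy})$ are bounded by some $\Lambda$. The functions $e^{\Lambda t}(f_t-m)$ and $e^{\Lambda t}(M-f_t)$ then solve a linear equation $h'=Q_th$, where the operators $Q_t$ are bounded, depend continuously on $t$, and preserve positivity. By Picard iteration, both functions stay nonnegative. Since $Z$ is bounded and Lipschitz on $\{m/2\leq f\leq2M\}$, the solution is global. Finally,
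$$\frac d{dt}\int f_t^2d\pi=\frac2\sigma\sum_{x,y}\pi(x)K(x,y)f_t(x)f_t(y)\sinh(\sigma r_{xy})=0$$
by antisymmetry in $(x,y)$.
\end{proof}

\subsection{Comparison of the Fisher informations}

For $f\in\cA$ with $\int f^2d\pi=1$, we introduce two more versions of the Fisher information:
$$\cD(f):=-2\int fZ(f)\log(f^2)\,d\pi,\qquad \cM(f):=4\int fG(f)\,d\pi .$$
The first is the entropy dissipation along \eqref{eq_flow}. The second is the quantity that the curvature condition produces. For diffusions, all four versions coincide. On a graph they differ, but the differences have the signs we need.

\begin{lem}\label{lem_compare}
We have $\max\{\I_\pi(f^2),\cD(f)\}\leq\min\{\tilde\I_\pi(f^2),\cM(f)\}$.
\end{lem}

\begin{proof}
For a continuous function $h$ on $\R$, write
$$\langle h(r)\rangle:=\sum_{x,y}\pi(x)K(x,y)f(x)f(y)h(r_{xy}).$$
Symmetrizing in $(x,y)$, we find
\begin{align*}
\I_\pi(f^2)&=4\langle\cosh r-1\rangle, & \cD(f)&=\tfrac2\sigma\langle r\sinh(\sigma r)\rangle,\\
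\tilde\I_\pi(f^2)&=2\langle r\sinh r\rangle, & \cM(f)&=2\langle e^{-r}\phi(r)+e^r\phi(-r)\rangle .
\end{align*}
For $\sigma<1$ we have $\phi(r)=\frac{e^r-1}\sigma-\frac{e^{(1-\sigma)r}-1}{\sigma(1-\sigma)}$, hence
\begin{align*}
e^{-r}\phi(r)+e^r\phi(-r)&=2\,\frac{\sigma(\cosh r-1)-(\cosh(\sigma r)-1)}{\sigma(1-\sigma)}\\
&=2\sum_{k\geq1}(1+\sigma+\dots+\sigma^{2k-2})\frac{r^{2k}}{(2k)!}.
\end{align*}
The last expression remains valid for $\sigma=1$ by continuity. With $\mu_k:=4\langle r^{2k}\rangle/(2k)!\geq0$, we get
\begin{align*}
\I_\pi(f^2)&=\sum_{k\geq1}\mu_k, & \cD(f)&=\sum_{k\geq1}k\sigma^{2k-2}\mu_k,\\
\tilde\I_\pi(f^2)&=\sum_{k\geq1}k\mu_k, & \cM(f)&=\sum_{k\geq1}(1+\sigma+\dots+\sigma^{2k-2})\mu_k .
\end{align*}
The four inequalities hold term by term, because $\sigma\leq1$ and because $1+\sigma+\dots+\sigma^{2k-2}$ has $2k-1\geq k$ terms, each at least $\sigma^{2k-2}$.
\end{proof}

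\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_cond}, we may assume that CD$_\sigma(\kappa,n)$ holds for some $\sigma\in(0,1]$. Let
$$\Theta(s):=\int_0^s\frac{dv}{2(\kappa+v/n)} .$$
This is $s/(2\kappa)$ if $n=\infty$, and $\frac n2\log(1+\frac s{\kappa n})$ otherwise. We must show that $\Ent_\pi(\rho)\leq\Theta(\I_\pi(\rho))$.

Assume first that $\rho\in\cA$. Let $f_t$ solve \eqref{eq_flow} with $f_0=\sqrt\rho$, and set $I(t):=\I_\pi(f_t^2)=-4\int f_tLf_t\,d\pi$. By Lemma \ref{lem_bochner}, then \eqref{eq_cd}, and then Jensen's inequality for the probability measure $f_t^2\pi$,
\begin{align*}
-I'(t)=8\int Lf_t\cdot Z(f_t)\,d\pi&=8\int f_tG_2(f_t)\,d\pi\\
&\geq2\kappa\cM(f_t)+\frac8n\left(\int f_t^2L\log f_t\,d\pi\right)^2\\
&=2\kappa\cM(f_t)+\frac2n\tilde\I_\pi(f_t^2)^2 .
\end{align*}
Lemma \ref{lem_compare} now gives both
$$-I'(t)\geq2\kappa I(t)\qquad\text{and}\qquad -I'(t)\geq2\left(\kappa+\frac{I(t)}n\right)\cD(f_t).$$
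Since the mass is preserved, $\frac d{dt}\Ent_\pi(f_t^2)=-\cD(f_t)$. The second inequality therefore says that
$$t\longmapsto\Theta(I(t))-\Ent_\pi(f_t^2)$$
is nonincreasing. The first gives $I(t)\to0$, so by irreducibility $f_t(x)-f_t(y)\to0$ for all $x,y$. The $f_t$ are uniformly bounded and $\int f_t^2d\pi=1$, so dominated convergence shows that $f_t\to1$ pointwise, and then that $\Ent_\pi(f_t^2)\to0$. The nonincreasing function above thus tends to $0$, and it is nonnegative at $t=0$.

For a general density $\rho$, let $g_k:=\min\{\max\{\sqrt\rho,1/k\},k\}$. Then $\cE(g_k)\leq\cE(\sqrt\rho)$ and $\int g_k^2d\pi\to1$. We apply the inequality to $g_k^2/\int g_k^2d\pi$ and conclude by Fatou's lemma, the function $s\log s$ being bounded below.
\end{proof}

\section{Inequalities for Markov chains satisfying a strong gradient bound}\label{sect_sg}

\subsection{Gaussian isoperimetry under SG$(\kappa)$}

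As in \cite{BL}, we show that Bobkov's functional decreases along the semigroup. Without the chain rule, an error term of no definite sign appears at each end of each edge. We shall see that the two ends together are absorbed by the convexity of the Euclidean norm.

The function $U$ is positive on $(0,1)$ and satisfies $UU''=-1$ and $U(1-a)=U(a)$. For $a,b\in(0,1)$, the error term is
$$\xi(a,b):=U(a)\big[U(a)+U'(a)(b-a)-U(b)\big]-\frac12(b-a)^2 .$$

\begin{lem}\label{lem_xi}
Assume that $U(a)\geq U(b)$. Then
\begin{description}
\item $(i)$ $\xi(a,b)+\xi(b,a)\leq0$ and $\xi(b,a)\leq0$;
\item $(ii)$ $\xi(a,b)\leq U(a)(U(a)-U(b))$.
\end{description}
\end{lem}

\begin{proof}
$(i)$: Let $\delta=b-a$. By Taylor's formula,
$$\xi(a,b)=\delta^2\left(\int_0^1\frac{(1-s)U(a)}{U(a+s\delta)}\,ds-\frac12\right),\qquad \xi(b,a)=\delta^2\left(\int_0^1\frac{sU(b)}{U(a+s\delta)}\,ds-\frac12\right).$$
By concavity, $U(a+s\delta)\geq(1-s)U(a)+sU(b)\geq U(b)$. This gives both claims.

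$(ii)$: We must show that $U(a)U'(a)\delta\leq\delta^2/2$. Replacing $(a,b)$ by $(1-a,1-b)$ if necessary, we may assume that $a\leq1/2$, so that $U'(a)\geq0$. Since $U(b)\leq U(a)$, either $b\leq a$ or $b\geq1-a$. In the first case $\delta\leq0$ and the claim is clear. In the second case $\delta\geq1-2a\geq 0$. As $(UU')'=U'^2-1\geq-1$ and $U'(1/2)=0$, we have $U(a)U'(a)\leq\frac12-a\leq\delta/2$.
\end{proof}

\begin{lem}\label{lem_edge}
Let $a,b\in(0,1)$ and $w,w'\geq0$. Consider the vectors $v=(U(a),w)$ and $v'=(U(b),w')$ of $\R^2$, and let $\eta:=|v||v'|-v\cdot v'\geq0$. Then
$$\frac{\xi(a,b)-\eta}{|v|}+\frac{\xi(b,a)-\eta}{|v'|}\leq0 .$$
\end{lem}

\begin{proof}
By symmetry we may assume that $U(a)\geq U(b)$. With $\lambda:=|v'|/|v|$, the claim is
\begin{equation}\label{eq_edge}
\lambda\xi(a,b)+\xi(b,a)\leq(1+\lambda)\eta .
\end{equation}
If $\lambda\leq1$, we write the left-hand side as $\lambda(\xi(a,b)+\xi(b,a))+(1-\lambda)\xi(b,a)$, which is nonpositive by Lemma \ref{lem_xi}. If $\lambda>1$, the same lemma and the inequality $4st\leq(s+t)^2$ bound the left-hand side by
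$$(\lambda-1)\xi(a,b)\leq(\lambda-1)U(a)\,\big(U(a)-U(b)\big)\leq\frac14\big(\lambda U(a)-U(b)\big)^2 .$$
On the other hand, keeping only the first coordinate,
$$\eta=\frac{|v||v'|}2\left|\frac v{|v|}-\frac{v'}{|v'|}\right|^2\geq\frac{(\lambda U(a)-U(b))^2}{2\lambda},$$
and \eqref{eq_edge} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bobkov}]
Replacing $f$ by $\epsilon+(1-2\epsilon)f$ and letting $\epsilon\to0$ at the end, we may assume that $f$ takes values in $[\epsilon,1-\epsilon]$. Set
$$g=P_tf,\qquad w=\sqrt{\Gamma(g)/\kappa},\qquad v=(U(g),w),\qquad R=|v| .$$
Since $R^2=U(g)^2+\Gamma(g)/\kappa\geq U(\epsilon)^2$, the map $t\mapsto R$ is $C^1$ with values in $\ell^\infty(\cX)$. By \eqref{eq_sg},
$$R\,\partial_tR=U(g)U'(g)Lg+\frac1\kappa\Gamma(g,Lg)\leq U(g)U'(g)Lg-\Gamma(g)+wLw .$$
Write $\xi_{xy}=\xi(g(x),g(y))$ and $\eta_{xy}=R(x)R(y)-v(x)\cdot v(y)$. At the point $x$, the right-hand side equals
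$$\sum_yK(x,y)\big[\xi_{xy}+v(x)\cdot(v(y)-v(x))\big]=R(x)LR(x)+\sum_yK(x,y)(\xi_{xy}-\eta_{xy}).$$
We divide by $R(x)$ and integrate. Using $\int LR\,d\pi=0$, reversibility and Lemma \ref{lem_edge}, we obtain
$$\frac d{dt}\int R\,d\pi\leq\frac12\sum_{x,y}\pi(x)K(x,y)\left(\frac{\xi_{xy}-\eta_{xy}}{R(x)}+\frac{\xi_{yx}-\eta_{xy}}{R(y)}\right)\leq0 .$$
As $R\geq U(P_tf)$, it follows that $\int U(P_tf)\,d\pi\leq\int\sqrt{U(f)^2+\Gamma(f)/\kappa}\,d\pi$ for all $t$. When $t\to\infty$, $P_tf$ converges pointwise to $\int f\,d\pi$, and the result follows.
\end{proof}

\subsection{Hypercontractivity from a gradient bound at one time}

Here we use an extremal function instead of a flow, in the spirit of Rothaus \cite{Ro}.

\begin{proof}[Proof of Theorem \ref{thm_onetime}]
Let $f$ maximize $\|P_tf\|_4$ on the unit sphere of $L^2(\pi)$, and let $S$ be the maximum. Since $|P_tf|\leq P_t|f|$, we may assume that $f\geq0$. Then $g:=P_tf$ is positive, and the Euler-Lagrange equation
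$$P_t(g^3)=S^4f$$
shows that $f$ is positive too. By the assumption and the Cauchy-Schwarz inequality, $\Gamma(g)\leq\frac14\,g\,P_t(\Gamma(f)/f)$. Using $(a-b)(a^3-b^3)\leq\frac32(a^2+b^2)(a-b)^2$ and reversibility, we get
\begin{align*}
S^4\cE(f)=\cE(f,P_t(g^3))=\cE(g,g^3)&\leq3\int g^2\Gamma(g)\,d\pi\\
&\leq\frac34\int g^3P_t\left(\frac{\Gamma(f)}f\right)d\pi=\frac34S^4\cE(f).
\end{align*}
Hence $\cE(f)=0$, so $f$ is constant and $S=1$.

The passage to the logarithmic Sobolev inequality is classical (see \cite{DSC}). The operators $e^{iyL}$, $y\in\R$, are unitary on $L^2(\pi)$, and $|P_th|\leq P_t|h|$ for complex $h$. Stein's interpolation theorem then gives $\|P_{st}h\|_{4/(2-s)}\leq\|h\|_2$ for $s\in[0,1]$. For $h>0$ with $\|h\|_2=1$, the derivative at $s=0$ yields $\frac14\Ent_\pi(h^2)\leq t\,\cE(h)$. By continuity this extends to $h\geq0$, and it is LSI$(\frac1{2t})$.
\end{proof}

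\begin{rque}
In particular, if $\cX$ is finite and $\sqrt{\Gamma(P_tf)}\leq Me^{-\kappa t}P_t\sqrt{\Gamma(f)}$ for all $f$ and $t$, then LSI$\big(\kappa/(2\log(2M))\big)$ holds.
\end{rque}

\section{Applications}\label{sect_app}

\subsection{Positive curvature implies volume, mixing and isoperimetric bounds}

\begin{proof}[Proof of Corollary \ref{cor_main}]
$(i)$: The density $\rho_x=\one_{\{x\}}/\pi(x)$ satisfies $\Ent_\pi(\rho_x)=\log(1/\pi(x))$ and $\I_\pi(\rho_x)=4J(x)$.

$(ii)$: For a reversible Markov semigroup, this statement is equivalent to LSI$(\kappa)$ by Gross's theorem \cite{Gr,Ba}.

$(iii)$: Let $p=1+e^{-\kappa t}$. By $(ii)$ and $(i)$,
$$\|P_{t/2}\rho_x\|_2^2\leq\|\rho_x\|_p^2=\pi(x)^{-2(1-1/p)}\leq\exp\left(\frac{4J}\kappa e^{-\kappa t}\right).$$
Since $P_t(x,y)/\pi(y)-1=\int(P_{t/2}\rho_x-1)(P_{t/2}\rho_y-1)\,d\pi$, the Cauchy-Schwarz inequality concludes.

$(iv)$: We follow Ledoux's argument \cite{Le}, which was adapted to graphs in \cite{KKRT}. By Lemma \ref{lem_cond}, CD$(0,\infty)$ holds. It implies the reverse Poincar\'e inequality $2s\Gamma(P_sh)\leq P_s(h^2)-(P_sh)^2$ (see \cite{KKRT}), so that $2\Gamma(P_s\one_A)\leq1/(4s)$. Let $\Sigma$ be the left-hand side of $(iv)$. By the Cauchy-Schwarz inequality,
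$$\cE(\one_A,P_s\one_A)=\sum_{x\in A,\,y\notin A}\pi(x)K(x,y)\big(P_s\one_A(x)-P_s\one_A(y)\big)\leq\frac\Sigma{2\sqrt s}.$$
Integrating over $[0,t]$ and using $(ii)$, we get
$$\Sigma\sqrt t\geq\pi(A)-\|P_{t/2}\one_A\|_2^2\geq\pi(A)\left(1-\pi(A)^{\tanh(\kappa t/2)}\right).$$
Let $\ell=\log(1/\pi(A))\geq\log2$ and $t=2/(\kappa\ell)$. The function $\ell\tanh(1/\ell)$ is increasing and exceeds $0.6$ at $\ell=\log2$. Since $(1-e^{-0.6})/\sqrt2>3/10$, the claim follows.
\end{proof}

\subsection{The hypercube, and optimality of the statements}

On $\{0,1\}^N$, let $x^i$ be the point obtained from $x$ by flipping coordinate $i$, and take $K(x,x^i)=1/(2N)$ and $K(x,x)=1/2$. The differences $\nabla_if(x)=f(x^i)-f(x)$ satisfy $|\nabla_iP_tf|\leq e^{-t/N}P_t|\nabla_if|$, so SG$(1/N)$ holds by Minkowski's inequality. The condition CD$_\Upsilon(1/N,\infty)$ holds as well \cite{WZ}. The spectral gap is $1/N$, and both LSI$(\kappa)$ and the functional inequality of Theorem \ref{thm_bobkov} imply, by linearization, that the spectral gap is at least $\kappa$. Their constants are therefore optimal. Moreover, Corollary \ref{cor_main} bounds the uniform mixing time by $N\log N+O(N)$, which is the true value.

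The assumptions of Theorem \ref{thm_main} cannot be replaced by CD$(\kappa,\infty)$, by coarse Ricci curvature, or by an $L^p$ gradient bound with $p>1$. Consider the well-known example $\cX=\{0,1\}$, $\pi(1)=\epsilon$ and $K(x,y)=\pi(y)$, whose coarse Ricci curvature is $1$. Here $\Gamma(P_tf)=e^{-2t}\Gamma(f)$, and $P_th\geq e^{-t}h$ for $h\geq0$. Thus
$$\Gamma(P_tf)^{p/2}\leq e^{-(p-1)t}P_t\big(\Gamma(f)^{p/2}\big)$$
for every $\epsilon$, and in particular CD$(1/2,\infty)$ holds. Yet testing LSI$(C)$ on $\one_{\{1\}}/\epsilon$ gives $C\leq2/\log(1/\epsilon)$.

The next example shows that CDE' is strictly weaker than the strong gradient bound.

\begin{prop}\label{prop_path}
On $\{-1,0,1\}$, let $K(0,\pm1)=K(\pm1,0)=K(1,1)=K(-1,-1)=1/2$. Then CDE'$(1/4,\infty)$ holds, but SG$(\kappa)$ fails for every $\kappa>(\sqrt2-1)/2$, and in particular for $\kappa=1/4$.
\end{prop}

\begin{proof}
We multiply $L$ by $2$, so that all jump rates equal $1$ and the curvature bounds double. By homogeneity, we may take $g=1$ at the point considered. If $g=(1,u,z)$, then at the left endpoint
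$$4\tilde\Gamma_2(g)=\frac{(z-u^2)^2}u+(u-1)^2\left(2+\frac1u\right)\geq4\Gamma(g).$$
The right endpoint is symmetric. If $g=(u,1,v)$, with $a=u-1$ and $b=v-1$, then at the center
$$4\tilde\Gamma_2(g)-2\Gamma(g)=\left(\frac{a^4}u+\frac{b^4}v\right)+(a+b)\big(2(a+b)+ab\big).$$
If $uv\geq1$, then $a+b\geq0$ and $a+b+ab\geq0$, so both terms are nonnegative. If $uv<1$, the first term is at least $2a^2b^2$ and the second is at least $-a^2b^2/8$. Hence $\tilde\Gamma_2\geq\frac12\Gamma$. Finally, for $f(x)=x$, inequality \eqref{eq_sg} at the center reads $-1\leq\sqrt2-2-\kappa$.
\end{proof}

We do not know whether the sharp inequality of Theorem \ref{thm_bobkov} holds under CDE'$(\kappa,\infty)$ alone.

\subsection{An example: spin systems}

Let $\cX\subset\{0,1\}^N$, and let $Lf(x)=\sum_ic_i(x)(f(x^i)-f(x))$ be irreducible and reversible, with $c_i(x)=0$ when $x^i\notin\cX$. Theorem \ref{thm_main} is invariant under a change of time scale, so we do not normalize the total rate. For $i\neq j$, let
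$$m_{ij}(x):=\min\{c_i(x)c_j(x),\;c_i(x)c_j(x^i),\;c_j(x)c_i(x^j)\},$$
where a product is zero if its first factor is. Pairing the two paths around each square, as in \cite{CDP,DP}, gives the following criterion.

\begin{prop}\label{prop_spin}
Assume that there are $\alpha,\beta>0$ such that, whenever $c_i(x)>0$,
\begin{align*}
c_i(x)\big(c_i(x)+c_i(x^i)\big)-\sum_{j\neq i}\big(c_i(x)c_j(x^i)+c_i(x)c_j(x)-2m_{ij}(x)\big)&\geq\alpha\,c_i(x),\\
c_i(x)c_i(x^i)-\sum_{j\neq i}\big(c_i(x)c_j(x)-m_{ij}(x)\big)&\geq\beta\,c_i(x).
\end{align*}
Then CD$_\Upsilon(\kappa,\infty)$ and LSI$(\kappa)$ hold with $\kappa=\alpha/(2\ell)$, where $\ell=\max\{1,\log(\alpha/\beta)\}$.
\end{prop}

\begin{proof}
We check \eqref{eq_cd} for $\sigma=1$, at a point $x$ where we may assume that $f(x)=1$. Let $u_i=f(x^i)$ and $z_{ij}=f((x^i)^j)$. Then $G(f)(x)=\sum_ic_i(x)\Upsilon(\log u_i)$, and expanding the definition gives
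$$2G_2(f)(x)=\sum_{i,j}c_i(x)c_j(x^i)\,S(u_i,z_{ij})+\sum_{i,j}c_i(x)c_j(x)\,T(u_i,u_j),$$
where $S(u,z)=z/u-1-u\log(z/u)$ and $T(u,v)=1-u+v\log u$. Let $H(u)=u\log u-u+1\geq0$ and $W(u)=(u-1)^2/u$. The diagonal terms are $S(u,1)=H(u)+W(u)$ and $T(u,u)=H(u)$. For $i\neq j$, we treat a weight $m_{ij}=m_{ji}$ of each term by the identity
$$S(u,z)+S(v,z)+T(u,v)+T(v,u)=(u+v)\,\Upsilon\left(\log\frac z{uv}\right)\geq0 .$$
For the remaining weights we use
$$S(u,z)\geq S(u,u^2)=-H(u),\qquad T(u,v)=\frac{H(uv)}u-H(v)-W(u)\geq-H(v)-W(u).$$
Together with the assumptions, this gives $2G_2(f)(x)\geq\sum_ic_i(x)\big(\alpha H(u_i)+\beta W(u_i)\big)$. Since $\alpha e^{-\ell}/\ell\leq\beta$, it remains to show that
$$\Upsilon(\log u)\leq\ell H(u)+e^{-\ell}W(u).$$
For $u\geq1$ we have $\Upsilon(\log u)\leq H(u)$, by comparing second derivatives. For $u=e^{-s}<1$, we have $(1+s)H(u)-\Upsilon(\log u)=2-e^{-s}(2+2s+s^2)\geq0$. We conclude with $1+s\leq\ell+e^{s-\ell}$ and $H(u)\leq(u-1)^2$.
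\end{proof}

Consider for instance the hard-core model on a finite graph of maximal degree $\Delta\geq2$. Here $\cX$ is the family of independent sets and $\pi(x)\propto\lambda^{|x|}$. Particles are removed at rate $1$, and added at rate $\lambda$ where this is allowed. Only the neighbors $j$ of $i$ contribute to the sums in Proposition \ref{prop_spin}, and $m_{ij}=0$ for them. If $i$ is occupied, then $c_j(x)=0$ and $c_j(x^i)\leq\lambda$. If $i$ can be added, then $c_j(x)\leq\lambda$ and $c_j(x^i)=0$. For $\lambda\leq1/(\Delta+1)$ we may thus take $\alpha=1-\lambda(\Delta-1)$ and $\beta=\lambda$. The optimal logarithmic Sobolev constant $C$ then satisfies
$$\frac{1-\lambda(\Delta-1)}{2\log(1/\lambda)}\leq C\leq\frac2{\log(1/\lambda)},$$
where the upper bound comes from conditioning one site to be occupied. For this model, the Bochner method of \cite{DP} gives the modified inequality. Theorem \ref{thm_main} turns a local computation of the same kind into the unmodified one, with a constant that does not depend on the number of sites and is within a factor $8$ of the truth when $\lambda\leq1/(2\Delta)$.

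\begin{thebibliography}{99}

\bibitem{Ba} D. Bakry, L'hypercontractivit\'e et son utilisation en th\'eorie des semigroupes. In \emph{Lectures on probability theory (Saint-Flour, 1992)}, Lecture Notes in Math. 1581, Springer, 1994.

\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{BL} D. Bakry and M. Ledoux, L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123 (1996).

\bibitem{BHLLMY} F. Bauer, P. Horn, Y. Lin, G. Lippner, D. Mangoubi and S.-T. Yau, Li-Yau inequality on graphs. \emph{J. Differential Geom.} 99 (2015).

\bibitem{Bo} S. Bobkov, An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Ann. Probab.} 25 (1997).

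\bibitem{CDP} P. Caputo, P. Dai Pra and G. Posta, Convex entropy decay via the Bochner-Bakry-Emery approach. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).

\bibitem{CCZ} Z. Chen, Z. Chen and X. Zhang, Discrete isoperimetric inequalities via curvature. arXiv:2609.24687 (2026).

\bibitem{DP} P. Dai Pra and G. Posta, Entropy decay for interacting systems via the Bochner-Bakry-\'Emery approach. \emph{Electron. J. Probab.} 18 (2013).

\bibitem{De} J. Demange, Improved Gagliardo-Nirenberg-Sobolev inequalities on manifolds with positive curvature. \emph{J. Funct. Anal.} 254 (2008).

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6 (1996).

\bibitem{EM} M. Erbar and J. Maas, Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{FS} M. Fathi and Y. Shu, Curvature and transport inequalities for Markov chains in discrete spaces. \emph{Bernoulli} 24 (2018); arXiv:1509.07160.

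\bibitem{Gr} L. Gross, Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975).

\bibitem{HLLY} P. Horn, Y. Lin, S. Liu and S.-T. Yau, Volume doubling, Poincar\'e inequality and Gaussian heat kernel estimate for non-negatively curved graphs. \emph{J. Reine Angew. Math.} 757 (2019).

\bibitem{KKRT} B. Klartag, G. Kozma, P. Ralli and P. Tetali, Discrete curvature and abelian groups. \emph{Canad. J. Math.} 68 (2016).

\bibitem{Le} M. Ledoux, A simple analytic proof of an inequality by P. Buser. \emph{Proc. Amer. Math. Soc.} 121 (1994).

\bibitem{Mu17} F. M\"unch, Remarks on curvature dimension conditions on graphs. \emph{Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem{Mu18} F. M\"unch, Li-Yau inequality on finite graphs via non-linear curvature dimension conditions. \emph{J. Math. Pures Appl.} 120 (2018).

\bibitem{Mu19} F. M\"unch, Li-Yau inequality under $CD(0,n)$ on graphs. Preprint (2019).

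\bibitem{Mu23} F. M\"unch, Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality. arXiv:2309.06493 (2023).

\bibitem{Oll} Y. Ollivier, Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256 (2009).

\bibitem{Ro} O. Rothaus, Hypercontractivity and the Bakry-Emery criterion for compact Lie groups. \emph{J. Funct. Anal.} 65 (1986).

\bibitem{SY} J. Salez and P. Youssef, Intrinsic regularity in the discrete log-Sobolev inequality. arXiv:2503.02793 (2025).

\bibitem{Ta} M. Talagrand, Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. \emph{Geom. Funct. Anal.} 3 (1993).

\bibitem{We} F. Weber, Entropy-information inequalities under curvature-dimension conditions for continuous-time Markov chains. arXiv:2010.06309 (2020).

\bibitem{WZ} F. Weber and R. Zacher, The entropy method under curvature-dimension conditions in the spirit of Bakry-\'Emery in the discrete setting of Markov chains. \emph{J. Funct. Anal.} 281 (2021).

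\end{thebibliography}

\end{document}
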